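\documentclass[letter,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,xspace,hyperref}

\numberwithin{equation}{section}
\newcommand{\offKU}{\textsc{OfflineKnapExp}\xspace}
\newcommand{\items}{\mathcal{I}}
\newcommand{\F}{\mathbb{F}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{On the $\Sigma_2^p$-Completeness of Knapsack under Explorable Uncertainty:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{knapsack under explorable uncertainty}, the profit of an item is known only up to an interval until the item is queried. The offline problem asks, given all profits, for a smallest set of queries that certifies an optimal packing. Schl\"oter (ESA 2025) proved that this problem is $\Sigma_2^p$-complete and admits no non-trivial approximation unless $\Sigma_2^p=\Delta_2^p$. His proof reduces from succinct set cover through several layers of gadgets.

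We prove the completeness theorem in about a page, starting from $\exists\forall$-satisfiability. One linear equation per gate turns a Boolean circuit into a knapsack instance whose feasible query sets are the hitting sets of the family that the circuit accepts. Hardness then follows by writing down a one-line circuit. The same construction gives the inapproximability theorem, either in a few lines from the external result used in the original proof, or by an elementary argument that avoids this result.
\end{abstract}

\section{Introduction}

\emph{Explorable uncertainty}, which goes back to Kahan~\cite{Kahan}, is a model for optimization with numbers that are given as intervals and can be revealed by costly queries. The benchmark for a query strategy is the smallest set of queries that certifies an optimal solution. Computing this benchmark when all values are known is the \emph{offline problem}. It can be NP-hard even if the problem without uncertainty is easy, as in the selection of a cheapest set from a given family~\cite{EHK,MS}.

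Schl\"oter~\cite{Sch} studied the offline problem for knapsack with uncertain profits, called \offKU. His main hardness theorem states that it is $\Sigma_2^p$-complete. The proof starts from succinct set cover, whose hardness is due to Umans~\cite{Umans}. It encodes a list of 3-DNF formulas by four families of items and three kinds of partial weights, and it verifies seven properties of the resulting instance. Most of this work goes into evaluating formulas inside the digits of the weights. This suggests the following question:

\begin{quote}
Can the logic of the reduction be kept apart from its arithmetic, so that each part becomes easy to check?
\end{quote}

We show that it can. We express the logic as a circuit, so that the arithmetic only has to simulate a single NAND gate.

\subsection{Problem Definition}

We use the definitions of~\cite{Sch}. An instance consists of a set $\items$ of $n$ items and a capacity $B\in\mathbb{N}$. Item $i$ has an integer weight $w_i\le B$, a profit $p_i\ge 0$, and an uncertainty interval $I_i\ni p_i$. Either $I_i=(L_i,U_i)$ is open, or $I_i=\{p_i\}$. In the second case, the item is \emph{trivial} and we put $U_i=p_i$. We write $\items_T$ for the set of trivial items and $n_0=|\items\setminus\items_T|$. All numbers are rational and encoded in binary.

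\paragraph{Packings and feasible query sets.}
For $P\subseteq\items$, let $w(P)$ and $p(P)$ be the total weight and profit of $P$. The set $P$ is a \emph{packing} if $w(P)\le B$, and $p^*$ is the largest profit of a packing. Once the items in $Q\subseteq\items$ are queried, the known upper limit on the profit of $P$ is
\[
U_P(Q)=\sum_{i\in P\cap Q}p_i+\sum_{i\in P\setminus Q}U_i\;\ge\;p(P).
\]

\begin{definition}\label{def:feasible}
A set $Q\subseteq\items$ is a \emph{feasible query set} if
\begin{enumerate}
\item some packing contained in $Q\cup\items_T$ has profit $p^*$, and
\item every packing $P$ satisfies $U_P(Q)\le p^*$.
\end{enumerate}
\end{definition}

\paragraph{The offline problem.}
\offKU asks for a feasible query set of minimum size. Its decision version asks whether there is one of size at most a given integer $k$.

\paragraph{Quantified formulas.}
We reduce from the canonical $\Sigma_2^p$-complete problem~\cite{Stockmeyer,Wrathall}: given a Boolean formula $\phi$ and $m\ge1$, decide whether
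\begin{equation}\label{eq:qbf}
\exists x\in\{0,1\}^m\ \forall y\colon\ \phi(x,y)=1 .
\end{equation}
The class $\Delta_2^p\subseteq\Sigma_2^p$ consists of the problems that are solvable in polynomial time with an NP oracle.

\subsection{Our Results and Outline}

Section~\ref{sec:complete} contains the whole proof that \offKU is $\Sigma_2^p$-complete (Theorem~\ref{thm:complete}, which is Theorem~1 of~\cite{Sch}). The only external fact it uses is the hardness of~\eqref{eq:qbf}. Its one construction, Lemma~\ref{lem:circuit}, shows that query sets can express the hitting set problem for any family of non-empty sets described by a circuit.

Section~\ref{sec:approx} recovers the companion result that there is no $n_0^{1-\epsilon}$-approximation unless $\Sigma_2^p=\Delta_2^p$ (Theorem~2 of~\cite{Sch}). The proof in~\cite{Sch} relies on a theorem of Ta-Shma, Umans and Zuckerman~\cite{TUZ}, which in turn relies on their construction of dispersers. Given that theorem, Lemma~\ref{lem:circuit} yields the result in one paragraph. We also give a self-contained proof, in which a counting argument replaces the dispersers.

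\subsection{Further Related Work}

The closest work is~\cite{Sch}. From it we keep the idea of setting profits almost equal to weights and fixing $p^*$ with one trivial item that fills the knapsack. Writing a system of equations into the digits of one number goes back to Karp~\cite{Karp}. The linear test for a NAND gate appears in the work of Groth, Ostrovsky and Sahai~\cite{GOS} on zero-knowledge proofs.

Hitting all solutions of a problem is also known as \emph{interdiction}. Knapsack interdiction was shown to be $\Sigma_2^p$-complete by Caprara et al.~\cite{CCLW}, and for unit costs by Boggio Tomasaz et al.~\cite{BCCH}, who use a digit construction with separate weights and profits. Gr\"une and Wulf~\cite{GW1,GW2} obtain such results for many problems, including subset sum, from a framework of solution-preserving reductions; see also~\cite{GJOW}. We use none of these theorems. We do use a device that is standard in this area (see, e.g.,~\cite{BCCH}): a budget of $m$ for hitting $m$ disjoint pairs forces the choice of a truth assignment.

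Our self-contained proof of inapproximability follows the plan of Umans~\cite{Umans}, which is also explained in~\cite{GK}. A witness is encoded through all of its prefixes, the encoding is decoded one bit at a time, and the gap is amplified by composing a circuit with itself. Lemma~\ref{lem:list} takes the place of the disperser in this plan. Its proof is an elementary version of two known ideas: trying all ways to cut a string into blocks~\cite{SSZ}, and hashing all blocks with one seed~\cite{Zuckerman}.

\section{Hardness of the Offline Problem}\label{sec:complete}

We consider Boolean circuits of fan-in at most two whose inputs are divided into a set $Z$ of \emph{main inputs} and some \emph{auxiliary inputs}. Such a circuit \emph{accepts} a set $S\subseteq Z$ if, with the inputs in $S$ set to $1$ and those in $Z\setminus S$ set to $0$, some setting of the auxiliary inputs makes it output $1$. The size $|C|$ of a circuit $C$ is its number of inputs and gates.

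\begin{lemma}\label{lem:circuit}
Given a circuit $C$ that does not accept $\emptyset$, we can construct in polynomial time an instance of \offKU with $O(|C|)$ items such that the set of non-trivial items is $Z$, and a query set is feasible if and only if it intersects every set accepted by $C$.
\end{lemma}

\begin{proof}
At the cost of a constant factor in size, we may assume that all gates are NAND gates and that every input is read by some gate. Number the gates $1,\dots,h$. Let $a_g$ and $b_g$ be the two (possibly equal) predecessors of gate $g$, and let $o$ be the output gate.

\paragraph{Weights.}
Create one item for each input, one item for each gate, and a slack item $s_g$ for each gate $g$. For a set $P$ of these items with indicator function $\chi$, consider the equations
\begin{align*}
(E_0)\qquad&\chi(o)=1,\\
(E_g)\qquad&\chi(a_g)+\chi(b_g)+2\chi(g)+\chi(s_g)=3\qquad(g=1,\dots,h).
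\end{align*}
A choice of $\chi(s_g)$ satisfies $(E_g)$ if and only if $\chi(a_g)+\chi(b_g)+2\chi(g)\in\{2,3\}$, that is, if and only if $\chi(g)$ is the NAND of $\chi(a_g)$ and $\chi(b_g)$. So the solutions of the system correspond to the computations of $C$ with output $1$.

Multiply $(E_g)$ by $10^g$ for $g=0,\dots,h$ and add up. The result is an equation $\sum_i w_i\chi(i)=B$, which defines the weights and the capacity. They have at most $h+1$ digits and satisfy $10\le w_i\le B$. Every left-hand side in the system lies between $0$ and $5$, so there are no carries, and $w(P)=B$ holds if and only if all equations hold. Hence
\begin{equation}\label{eq:exact}
\text{the sets $P\cap Z$ with $w(P)=B$ are exactly the sets accepted by $C$.}
\end{equation}

\paragraph{Profits.}
Give each $z\in Z$ the interval $I_z=(0,w_z)$ and the profit $p_z=w_z-1$. Make all other items trivial with $p_i=w_i$. Finally, add a trivial item $i^*$ with weight $B$ and profit $B-1$.

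\paragraph{Correctness.}
A packing $P\neq\{i^*\}$ does not contain $i^*$, so it satisfies
\[
p(P)=w(P)-|P\cap Z|\qquad\text{and}\qquad U_P(Q)=w(P)-|P\cap Z\cap Q| .
\]
If $w(P)=B$, then $P\cap Z$ is accepted and therefore non-empty. Thus $p(P)\le B-1$ in all cases. It follows that $p^*=B-1$, and the packing $\{i^*\}$ satisfies the first condition of Definition~\ref{def:feasible} for every $Q$. The second condition fails if and only if some packing $P\ne\{i^*\}$ has $w(P)=B$ and $P\cap Z\cap Q=\emptyset$. By~\eqref{eq:exact}, this means that $Q$ misses an accepted set.
\end{proof}

\begin{theorem}\label{thm:complete}
\offKU is $\Sigma_2^p$-complete.
\end{theorem}

\begin{proof}
\textbf{Membership.} There is a feasible query set of size at most $k$ if and only if
\begin{quote}
there exist a set $Q$ with $|Q|\le k$ and a packing $P_0\subseteq Q\cup\items_T$ such that all packings $P$ satisfy $U_P(Q)\le p(P_0)$.
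\end{quote}
Indeed, since $p(P)\le U_P(Q)$, the last condition forces $p(P_0)=p^*$. The displayed statement has the form $\exists\forall$ with a polynomial-time predicate.

\medskip\noindent\textbf{Hardness.} Given an instance of~\eqref{eq:qbf}, apply Lemma~\ref{lem:circuit} to the circuit
\[
C=\bigvee_{i=1}^m(z_i\wedge z_i')\ \vee\ \Bigl(\bigwedge_{i=1}^m(z_i\vee z_i')\ \wedge\ \neg\phi(z_1,\dots,z_m,y)\Bigr)
\]
with main inputs $Z=\{z_1,z_1',\dots,z_m,z_m'\}$ and auxiliary inputs $y$. It does not accept $\emptyset$. Put $k=m$.

Each of the $m$ disjoint pairs $\{z_i,z_i'\}$ is accepted. So a feasible query set of size at most $m$ consists of exactly one item from each pair. Such a set equals $Z\setminus S_x$ for some $x\in\{0,1\}^m$, where
\[
S_x=\{z_i\mid x_i=1\}\cup\{z_i'\mid x_i=0\}.
\]
The set $Z\setminus S_x$ is feasible if and only if no subset of $S_x$ is accepted. A proper subset of $S_x$ contains no pair and misses some pair entirely, so it is not accepted. The set $S_x$ itself is accepted if and only if $\phi(x,y)=0$ for some $y$. Hence a feasible query set of size at most $m$ exists if and only if~\eqref{eq:qbf} holds.
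\end{proof}

\section{Hardness of Approximation}\label{sec:approx}

Feeding other circuits into Lemma~\ref{lem:circuit} gives the following theorem. We may assume throughout that $\epsilon<1/2$.

\begin{theorem}\label{thm:approx}
Let $\epsilon>0$. Unless $\Sigma_2^p=\Delta_2^p$, no polynomial-time algorithm with an NP oracle approximates \offKU within a factor of $n_0^{1-\epsilon}$. The same holds with $n$ in place of $n_0$.
\end{theorem}

\subsection{A Proof from Succinct Set Cover}

An instance of \emph{succinct set cover} is a list of 3-DNF formulas $\psi_1,\dots,\psi_\ell$ in variables $y$ whose disjunction is a tautology. The task is to find a smallest sublist whose disjunction is still a tautology. For every $\delta>0$, it is $\Sigma_2^p$-hard to approximate this problem within $N^{1-\delta}$, where $N$ is the encoding size~\cite[Theorem~7.2]{TUZ}. This is the result used in~\cite{Sch}.

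\begin{proof}[First proof of Theorem~\ref{thm:approx}]
Apply Lemma~\ref{lem:circuit} to $C=\bigwedge_{j}(z_j\vee\neg\psi_j(y))$, with main inputs $z_1,\dots,z_\ell$ and auxiliary inputs $y$. The accepted sets are the supersets of the non-empty sets $\{z_j\mid\psi_j(y)=1\}$. So $Q$ is feasible if and only if $\bigvee_{z_j\in Q}\psi_j$ is a tautology. Since $n_0\le n=O(N)$, an approximation within $n_0^{1-\epsilon}$ or $n^{1-\epsilon}$ gives one within $N^{1-\epsilon/2}$ for succinct set cover, for all large $N$.
\end{proof}

\subsection{A Self-Contained Proof}

We now create the gap directly from~\eqref{eq:qbf}. The plan is to encode each assignment $x$ by a small set $E(x)$, in such a way that even a much larger set contains only polynomially many encodings.

Fix an integer $t\ge1$ with $\epsilon t^2>4t+2$. Put $r=m^t$ and $M=r^t$. Find, by exhaustive search, a prime $q$ with $4tm^2r\le q\le 8tm^2r$, and let $Z=\F_q^{\,t}$. To a bit string $v$ of length $d\le m$, assign the polynomial $f_v(s)=s^d+\sum_{i=1}^d v_is^{i-1}$ over $\F_q$. The polynomials of two different strings are different, so they agree on at most $m$ points. For a string $u$ of length at most $m$, define
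\[
E(u)=\bigl\{(f_{v^1}(s),\dots,f_{v^t}(s))\ \big|\ s\in\F_q,\ \ v^1,\dots,v^t\text{ are prefixes of }u\bigr\}\subseteq Z,
\]
where the empty string and $u$ itself count as prefixes. Then $|E(u)|\le K:=q(m+1)^t$, and $E(v)\subseteq E(u)$ whenever $v$ is a prefix of $u$.

\begin{lemma}\label{lem:list}
If $R\subseteq Z$ and $|R|<M/2$, then for each $d\le m$ fewer than $M$ strings $u\in\{0,1\}^d$ satisfy $E(u)\subseteq R$.
\end{lemma}

\begin{proof}
Suppose that $X$ is a set of exactly $M=r^t$ such strings. Let $c(v)$ be the number of strings in $X$ with prefix $v$. For $u\in X$ and $0\le j\le t$, let $u^j$ be the shortest prefix of $u$ with $c(u^j)\le r^{t-j}$. Then $u^0$ is empty, $u^j$ extends or equals $u^{j-1}$, and $u^t$ determines $u$.

We claim that, given $v=u^{j-1}$, there are at most $2mr$ possible values of $u^j$. If $c(v)\le r^{t-j}$, then $u^j=v$. Otherwise, $u^j$ arises by appending one bit to a string $v'$ that has prefix $v$ and satisfies $c(v')>r^{t-j}$. As $c(v)\le r^{t-j+1}$, there are fewer than $r$ such strings $v'$ of each length $0,\dots,m-1$. This proves the claim.

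Call $s\in\F_q$ \emph{good} for $u$ if, for every $j\ge1$, we have $f_{u^j}(s)\ne f_{v}(s)$ for all possible values $v\neq u^j$ given $u^{j-1}$. At most $t\cdot 2mr\cdot m\le q/2$ elements are not good for $u$. Hence some $s$ is good for at least half of $X$. For the strings $u$ in this half, the points
\[
(f_{u^1}(s),\dots,f_{u^t}(s))\in E(u)\subseteq R
\]
are distinct, because the points of $u\ne\tilde u$ differ in the first coordinate $j$ with $u^j\ne\tilde u^j$. Thus $|R|\ge M/2$, a contradiction.
\end{proof}

\begin{proof}[Second proof of Theorem~\ref{thm:approx}]
\textbf{Construction.} Consider the following algorithm with main input $S\subseteq Z$ and auxiliary inputs $y^1,\dots,y^M$, each of which is an assignment to the variables $y$.
\begin{enumerate}
\item Put $R=Z\setminus S$. If $|R|\ge M/2$, output $0$.
\item For $d=0,\dots,m$, compute $X_d=\{u\in\{0,1\}^d\mid E(u)\subseteq R\}$. For $d\ge1$, it suffices to test the one-bit extensions of the strings in $X_{d-1}$.
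\item List $X_m$ in lexicographic order as $x^1,x^2,\dots$. Output $1$ if and only if $\phi(x^i,y^i)=0$ for all of these strings.
\end{enumerate}
By Lemma~\ref{lem:list}, all sets $X_d$ have fewer than $M$ elements. As $t$ is constant, the algorithm runs in polynomial time, and the standard simulation~\cite[Chapter~6]{AB} turns it into a circuit $C$ in polynomial time. This circuit accepts $S$ if and only if $|Z\setminus S|<M/2$ and every $x\in\{0,1\}^m$ with $E(x)\cap S=\emptyset$ has some $y$ with $\phi(x,y)=0$. It does not accept $\emptyset$, since $|Z|\ge M$. Apply Lemma~\ref{lem:circuit} to $C$.

\medskip\noindent\textbf{Correctness.} If~\eqref{eq:qbf} holds with witness $x$, then $E(x)$ intersects every accepted set. So there is a feasible query set of size at most $K$. If~\eqref{eq:qbf} fails, then every $Q$ with $|Q|<M/2$ misses the accepted set $Z\setminus Q$. So every feasible query set has size at least $M/2$.

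We have $n_0=|Z|=O(m^{t^2+2t})$, $K=O(m^{2t+2})$ and $M=m^{t^2}$. By the choice of $t$,
\begin{equation}\label{eq:gap}
K\cdot|Z|^{1-\epsilon}=O\bigl(m^{t^2+4t+2-\epsilon t^2}\bigr)<M/2
\end{equation}
once $m$ exceeds a constant, which we ensure by adding dummy variables. An $n_0^{1-\epsilon}$-approximation therefore returns fewer than $M/2$ items if and only if~\eqref{eq:qbf} holds. This gives $\Sigma_2^p\subseteq\Delta_2^p$. Appendix~\ref{app:n} extends the argument from $n_0$ to $n$.
\end{proof}

\section{Conclusion}

Both $\Sigma_2^p$-hardness results for \offKU follow from one fact: its feasible query sets can describe the hitting sets of any family of non-empty sets accepted by a circuit. For another problem under explorable uncertainty, an analogue of Lemma~\ref{lem:circuit} would give the same two results. Like the reduction in~\cite{Sch}, ours uses exponentially large weights, so it says nothing about instances with numbers encoded in unary.

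\appendix

\section{Remaining Part of the Second Proof of Theorem~\ref{thm:approx}}\label{app:n}

To measure the gap in terms of all $n$ items, we compose the circuit $C$ of the second proof with itself, following Umans~\cite{Umans}. By adding dummy variables, we may assume that $m$ is at least the length of $\phi$. Then $|C|\le|Z|^b$ for a constant $b$. Call a set a \emph{hitting set} of a circuit if it intersects all sets that the circuit accepts, and let $\tau(\cdot)$ denote the minimum size of a hitting set.

Put $C_1=C$. Obtain $C_{d+1}$ from $C$ by replacing each main input $z$ with the output of a separate copy of $C_d$. The main inputs of $C_{d+1}$ are those of the copies, and all other inputs are auxiliary. By induction, $C_d$ does not accept $\emptyset$, and $|C_d|=O(|Z|^{d+b})$ for constant $d$.

Given a set $Q$ of main inputs of $C_{d+1}$, let $H$ be the set of all $z\in Z$ such that $Q$ is a hitting set of copy $z$. We claim that $Q$ is a hitting set of $C_{d+1}$ if and only if $H$ is a hitting set of $C$.
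\begin{itemize}
\item Suppose that $H$ is a hitting set of $C$. In any computation of $C_{d+1}$ with output $1$, the indices of the copies with output $1$ form a set accepted by $C$. One of these indices lies in $H$, so $Q$ contains a main input of that copy with value $1$.
\item Suppose that $C$ accepts a set $T$ disjoint from $H$. For each $z\in T$, choose a set that is accepted by copy $z$ and avoids $Q$. For each $z\notin T$, choose $\emptyset$, which makes copy $z$ output $0$. The union of these sets is accepted by $C_{d+1}$ and avoids $Q$.
\end{itemize}
The claim gives $\tau(C_d)=\tau(C)^d$.

Now apply Lemma~\ref{lem:circuit} to $C_d$, where $d$ is a constant with $(1-2\epsilon)(d+b)<(1-\epsilon)d$. The instance has $n=O(|Z|^{d+b})$ items. If~\eqref{eq:qbf} holds, its optimum is at most $K^d$. Otherwise, by~\eqref{eq:gap}, its optimum is at least
\[
(M/2)^d>K^d\,|Z|^{(1-\epsilon)d}\ge K^d\,n^{1-2\epsilon}
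\]
for all large $m$. So an $n^{1-2\epsilon}$-approximation would decide~\eqref{eq:qbf}. As $\epsilon>0$ was arbitrary, this completes the proof.

\end{document}
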